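\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, amscd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\cY{\mathcal{Y}}
\newcommand\frg{\mathfrak{g}}
\newcommand\hg{\widehat{\mathfrak{g}}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\hA{\widehat{A}}
\newcommand\hM{\widehat{M}}
\newcommand\hP{\widehat{P}}
\newcommand\hV{\widehat{V}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
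\newcommand\Hom{\mathrm{Hom}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Fusion rules and rigidity for affine $\gl(1|1)$\\ via the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Creutzig, McRae and Yang on fusion rules and rigidity in the Kazhdan-Lusztig category of $\widehat{\gl(1|1)}$. Nahm's upper bound for tensor products, combined with one identity among twists on three tensor factors, shows at once that a typical module $X$ is rigid and that $X\boxtimes X'$ is the logarithmic module $\hP_0$. All other fusion rules follow by comparing composition factors. The proof constructs no logarithmic intertwining operator, and it uses no explicit singular vector, differential equation or growth estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

The affine vertex operator superalgebra $V_k(\gl(1|1))$, $k\neq 0$, has been a basic example in logarithmic conformal field theory since the work of Rozansky and Saleur \cite{RS}. Its fusion rules were predicted in the physics literature \cite{SS, CQS, CR}. Creutzig, McRae and Yang \cite{CMY1} proved them, and then proved rigidity by solving Knizhnik-Zamolodchikov equations. Here we show that both results become elementary when the typical modules are proved rigid first.

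\subsection{Results}

Let $KL_k$ be the supercategory of grading-restricted generalized $V_k(\gl(1|1))$-modules of finite length, and let $\cO_k^{fin}$ consist of those on which the Cartan subalgebra acts semisimply. The simple objects are the typical modules $\hV^k_{n,e}$, $e/k\notin\ZZ$, and the atypical modules $\hA^k_{n,\ell k}$, $\ell\in\ZZ$, where $n\in\CC$. These and the length-$4$ modules $\hP^k_{n,\ell k}$ are defined in Section \ref{sec:cats}, with the labels of \cite{CMY1}. Put
\[
\eps(\ell)=\tfrac12\,\mathrm{sgn}(\ell),\qquad \eps(\ell,\ell')=\eps(\ell)+\eps(\ell')-\eps(\ell+\ell'),
\]
where $\mathrm{sgn}(0)=0$. The main theorem of \cite{CMY1} is:

\begin{theorem}\label{thm:fusion}
Let $n,n'\in\CC$, $\ell,\ell'\in\ZZ$ and $e/k,e'/k\notin\ZZ$. Then:
\begin{enumerate}
\item $\hA^k_{n,\ell k}\boxtimes\hA^k_{n',\ell'k}\cong\hA^k_{n+n'-\eps(\ell,\ell'),(\ell+\ell')k}$.
\item $\hA^k_{n,\ell k}\boxtimes\hV^k_{n',e'}\cong\hV^k_{n+n'-\eps(\ell),e'+\ell k}$.
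\item $\hV^k_{n,e}\boxtimes\hV^k_{n',e'}\cong
\begin{cases}
\hV^k_{n+n'+\frac12,e+e'}\oplus\hV^k_{n+n'-\frac12,e+e'} & \text{if }(e+e')/k\notin\ZZ,\\[2pt]
\hP^k_{n+n'+\eps((e+e')/k),e+e'} & \text{if }(e+e')/k\in\ZZ.
\end{cases}$
\end{enumerate}
\end{theorem}

We prove it together with the structural results that accompany it in \cite{CMY1}:

\begin{theorem}\label{thm:structure}
The supercategories $KL_k$ and $\cO_k^{fin}$ are vertex algebraic braided tensor supercategories. Both are rigid and ribbon, with contragredients as duals and with twist $\theta=e^{2\pi iL_0}$. In $\cO_k^{fin}$, typical modules are projective and $\hP^k_{n,\ell k}$ is a projective cover of $\hA^k_{n,\ell k}$.
\end{theorem}

The idea is as follows. Let $X=\hV^k_{n,e}$ be typical, with contragredient $X'$ and scalar twist $\tau$. Nahm's bound says that $X\boxtimes X'$ is a quotient of $\hP^k_{0,0}$. The socle of $\hP^k_{0,0}$ gives a candidate coevaluation $\iota$, which for all we know is zero, and $\theta_{X\boxtimes X'}-\id$ factors through $\iota$. If the rigidity composition of $\iota$ vanished, the hexagon axiom would force $\tau^4$ to be an eigenvalue of $\theta_{X\boxtimes X}$. But Nahm's bound only allows the eigenvalues $\tau^4\exp(\pm2\pi ie/k)$. So $X$ is rigid. In particular $\iota\neq0$, so the socle survives and $X\boxtimes X'\cong\hP^k_{0,0}$. Tensoring with $X$ is now exact, and this determines the remaining products.

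\subsection{Earlier work}

The proof in \cite{CMY1} has three substantial steps besides Nahm's bound. Lower bounds for tensor products come from constructing logarithmic intertwining operators, by a superalgebra version of a theorem of Huang and Yang \cite{HY}. Products with atypical modules come from explicit singular vectors and an induction on $\ell$. Rigidity comes from reducing the Knizhnik-Zamolodchikov equations to a hypergeometric equation and applying a connection formula. All three steps are absent here.

The third step can now also be replaced by McRae's general rigidity theorem \cite{Mc}, which extends work of Etingof and Penneys \cite{EP} to negligible objects such as the typical modules. Its proof combines a rigidity criterion for pivotal r-categories, the linear independence of $n!$ braids, and an exponential bound on morphism spaces. We do not use these results. We share with them the strategy of playing a failure of rigidity against the braiding, but we need only three strands, and the same computation yields the logarithmic fusion rule. Our identity among twists is a case of the lantern relation, which Vafa \cite{Va} used to constrain conformal weights. To our knowledge, its use in Lemma \ref{lem:twist} and the resulting derivation of the fusion rules are new.

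As in \cite{CMY1}, the existence of the tensor product is taken from the general theory of \cite{HLZ, CY}. Theorem \ref{thm:general} states what we quote, in the superalgebra form of \cite{CMOY}. Every representation-theoretic fact we need about $\widehat{\gl(1|1)}$ is proved below, although the preparatory ones are known. Proposition \ref{prop:verma} and its proof by spectral flow are due to Creutzig and Ridout \cite{CR}. Proposition \ref{prop:equiv} is due to Ballin and Niu \cite[Prop.~3.2]{BN}, and Propositions \ref{prop:tensor} and \ref{prop:proj} are from \cite{CMY1}. Proposition \ref{prop:nahm} is Nahm's argument \cite{Na}, also used in \cite{CMY1}. Lemma \ref{lem:zigzag} and the passage from simple to arbitrary modules in Section \ref{sec:rigid} are standard; see \cite{BD}, \cite[Thm.~4.4.1]{CMY2} and \cite{EP}.

\section{Tensor supercategories of \texorpdfstring{$\widehat{\gl(1|1)}$}{affine gl(1|1)}-modules}\label{sec:cats}

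In this section we set up the modules, the tensor product and the projective covers. Modules and submodules are $\ZZ_2$-graded, and morphisms are even. As in \cite{CMY1}, the symbol $\cong$ and the labels of modules disregard parity reversal of direct summands. This is harmless because parity reversal commutes with tensor products. Where parity matters we say \emph{evenly isomorphic}.

\subsection{Representations of \texorpdfstring{$\gl(1|1)$}{gl(1|1)}}

The Lie superalgebra $\frg=\gl(1|1)$ has even basis vectors $N,E$ and odd basis vectors $\psi^\pm$, with non-zero brackets $[N,\psi^\pm]=\pm\psi^\pm$ and $\{\psi^+,\psi^-\}=E$. A \emph{weight module} is one on which $N$ and $E$ act semisimply.

Let $V^\pm_{n,e}$ be the two-dimensional module generated by an even vector $v^\pm$ with
\[
\psi^\pm v^\pm=0,\qquad Nv^\pm=(n\pm\tfrac12)v^\pm,\qquad Ev^\pm=ev^\pm,
\]
and write $V_{n,e}=V^+_{n,e}$. For $e\neq0$ these modules are simple, $V^-_{n,e}\cong V_{n,e}$, and $V_{n,e}^*\cong V_{-n,-e}$. For $e=0$ there are exact sequences
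\begin{equation}\label{eq:finseq}
0\to A_{n\mp\frac12}\to V^\pm_{n,0}\to A_{n\pm\frac12}\to0,
\end{equation}
where $A_n$ is the one-dimensional module on which $N=n$. A non-zero finite-dimensional module contains a weight vector killed by $\psi^+$, so the simple ones are the $A_n$ and the $V_{n,e}$ with $e\neq0$.

Let $Q_{n,e}=\cU(\frg)\otimes_{\cU(\frg_{\bar0})}\CC u$, where $Nu=nu$ and $Eu=eu$. It has basis $u,\psi^+u,\psi^-u,\psi^+\psi^-u$, and it is projective among weight modules by Frobenius reciprocity. The module $P_n=Q_{n,0}$ is free of rank one over the exterior algebra on $\psi^\pm$. Hence it has a unique maximal submodule, with quotient $A_n$, and each of its non-zero submodules contains $\psi^+\psi^-u$. Its composition factors are $A_{n+1},A_n,A_n,A_{n-1}$.

\begin{lemma}\label{lem:finite}
If $e'\neq0$, then $V_{n,e}\otimes V_{n',e'}\cong Q_{n+n',e+e'}$. If $e\neq0$, then $Q_{n,e}\cong V_{n+\frac12,e}\oplus V_{n-\frac12,e}$.
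\end{lemma}
\begin{proof}
In $V^+_{n,e}\otimes V^-_{n',e'}$, put $u=v^+\otimes v^-$. Then $u$, $\psi^+u=v^+\otimes\psi^+v^-$, $\psi^-u=\psi^-v^+\otimes v^-$ and $\psi^+\psi^-u=eu-\psi^-v^+\otimes\psi^+v^-$ form a basis. In $Q_{n,e}$, the vectors $\psi^+u$ and $\psi^+\psi^-u$ are killed by $\psi^+$ and generate the two non-isomorphic simple summands.
\end{proof}

\subsection{Representations of the affine Lie superalgebra}

At level $k$, the modes $a_r=a\otimes t^r$ of $\hg=\widehat{\gl(1|1)}$ have non-zero brackets
\[
[N_r,E_s]=rk\delta_{r+s,0},\qquad[N_r,\psi^\pm_s]=\pm\psi^\pm_{r+s},\qquad\{\psi^+_r,\psi^-_s\}=E_{r+s}+rk\delta_{r+s,0}.
\]
Let $\hg_\pm$ be the span of the $a_r$ with $\pm r>0$. For a $\frg$-module $M$, let $\hM$ be the level-$k$ module induced from $M$ with $\hg_+M=0$. It is free over $\cU(\hg_-)$, and induction is exact. The vertex superalgebra $V_k(\frg)$ is induced from $A_0$, and its weak modules are the smooth level-$k$ $\hg$-modules. Its conformal vector \cite{RS} is obtained by applying
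\[
\tfrac1{2k}(N_{-1}E_{-1}+E_{-1}N_{-1}-\psi^+_{-1}\psi^-_{-1}+\psi^-_{-1}\psi^+_{-1})+\tfrac1{2k^2}E_{-1}^2
\]
to the vacuum. In the basis $N,E/k,\psi^+,\psi^-/k$, all these formulas become those of level $1$, and the label $e$ becomes $e/k$. \emph{So we assume $k=1$ from now on.} We write $KL=KL_1$, $\cO=\cO_1^{fin}$ and $\one=V_1(\frg)$.

We have $[L_0,a_r]=-ra_r$ and
\begin{gather*}
L_0=\Omega+\sum_{r>0}\big(N_{-r}E_r+E_{-r}N_r+E_{-r}E_r-\psi^+_{-r}\psi^-_r+\psi^-_{-r}\psi^+_r\big),\\
\Omega=NE+\tfrac12E+\tfrac12E^2-\psi^+\psi^-,
\end{gather*}
where $\frg$ acts by zero-modes. Thus for any module $W$, the operator $L_0$ acts as $\Omega$ on both of the $\frg$-modules
\[
T(W)=\{w\in W\mid\hg_+w=0\},\qquad C(W)=W/\hg_-W.
\]
On $V_{n,e}$, $\Omega$ is the scalar $\Delta_{n,e}=e(n+\frac e2)$. When $E$ acts as zero, $\Omega=-\psi^+\psi^-$ and $\Omega^2=0$.

Put $\hA_{n,0}=\hA_n$. For an integer $\ell\neq0$, let $\hA_{n,\ell}$ be the unique simple quotient of $\hV_{n,\ell}$. The spectral flow $\sigma(W)$ of a smooth module $W$ is the same superspace, with $N_r$, $E_r$, $\psi^\pm_r$ acting by $N_r$, $E_r+\delta_{r,0}$, $\psi^\pm_{r\pm1}$. This defines an autoequivalence of the category of smooth modules.

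\begin{prop}\label{prop:verma}
Let $n\in\CC$, $e\notin\ZZ$ and $\ell\in\ZZ$. The modules $\hA_{n,0}$ and $\hV_{n,e}$ are simple, and
\begin{equation}\label{eq:flow}
\sigma^\ell(\hV_{n,e})\cong\hV_{n-\ell,e+\ell},\qquad\sigma^\ell(\hA_{n,0})\cong\hA_{n-\ell+\eps(\ell),\ell}.
\end{equation}
For $\ell\neq0$ there is an exact sequence
\begin{equation}\label{eq:verma}
0\to\hA_{n+2\eps(\ell),\ell}\to\hV_{n,\ell}\to\hA_{n,\ell}\to0.
\end{equation}
\end{prop}
\begin{proof}
For every $c\in\CC$, spectral flow turns the defining relations of $v^-\in\hV^-_{n,c}$ into those of $v^+\in\hV^+_{n-1,c+1}$, so $\sigma(\hV^-_{n,c})\cong\hV^+_{n-1,c+1}$. Since $V^-_{n,c}\cong V^+_{n,c}$ for $c\neq0$, iteration gives the first formula in \eqref{eq:flow}. It also identifies $\hV_{n-\ell,\ell}$ with $\sigma^\ell(\hV^-_{n,0})$ for $\ell>0$, and with $\sigma^\ell(\hV^+_{n,0})$ for $\ell<0$. So for $\ell\neq0$, \eqref{eq:finseq} gives an exact sequence
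\[
0\to\sigma^\ell(\hA_{n+\eps(\ell),0})\to\hV_{n-\ell,\ell}\to\sigma^\ell(\hA_{n-\eps(\ell),0})\to0.
\]
The second formula in \eqref{eq:flow} and the sequence \eqref{eq:verma} follow once simplicity is proved.

A non-zero proper submodule of $\hA_{n,0}$ or $\hV_{n,e}$ has a lowest conformal weight space, which lies at some depth $d\geq1$ and on which $L_0=\Omega$. For $\hA_{n,0}$ this contradicts $\Omega^2=0$. For $\hV_{n,e}$ we may assume $0\leq\mathrm{Re}\,e<1$, by spectral flow. That space contains some $V_{n+j,e}$ with $j\in\ZZ$, so $d=\Delta_{n+j,e}-\Delta_{n,e}=je$. Hence $0<e<1$ and $j>d$. But each negative mode raises the $N_0$-eigenvalue by at most $1$, so $j\leq d$, a contradiction.
\end{proof}

A simple module in $KL$ is determined by its lowest conformal weight space, which is a simple $\frg$-module. So the \emph{typical} modules $\hV_{n,e}$, $e\notin\ZZ$, and the \emph{atypical} modules $\hA_{n,\ell}$ list the simple objects without repetition, up to parity.

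The contragredient $W'$ is the graded dual of $W$, with $\langle a_rw',w\rangle=-(-1)^{|a||w'|}\langle w',a_{-r}w\rangle$ and $\langle L_0w',w\rangle=\langle w',L_0w\rangle$. Taking contragredients is an exact duality of $KL$. If $M=A_n$, or $M=V_{n,e}$ with $e\notin\ZZ$, comparing lowest conformal weight spaces shows that $\hM'$ is evenly isomorphic to $\widehat{M^*}$. In particular we may identify $\one'=\one$.

Since $E_0$ is central, $KL=\bigoplus_{e\in\CC}KL^{(e)}$, where $E_0-e$ is nilpotent on the modules in $KL^{(e)}$.

\begin{prop}\label{prop:equiv}
Suppose $e=0$ or $e\notin\ZZ$. Then induction is an equivalence from the category of finite-dimensional $\frg$-modules on which $E-e$ is nilpotent to $KL^{(e)}$.
\end{prop}
\begin{proof}
The simple modules in $KL^{(-e)}$ are induced, so all modules in $KL^{(-e)}$ are free over $\cU(\hg_-)$. Short exact sequences of them split over $\cU(\hg_-)$, so $C$ is exact on $KL^{(-e)}$. Hence $T(W)=C(W')^*$ is exact in $W\in KL^{(e)}$. Now induction and its right adjoint $T$ are both exact, and the unit and counit of the adjunction are isomorphisms on simple objects by Proposition \ref{prop:verma}. By the five lemma they are isomorphisms on all objects.
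\end{proof}

\subsection{Tensor supercategory structure}

We quote the following general facts. A module $W$ is \emph{$C_1$-cofinite} if the span $C_1(W)$ of the vectors $v_{-1}w$, with $v$ of positive conformal weight, has finite codimension.

\begin{theorem}\label{thm:general}
Let $V$ be a $\ZZ$-graded vertex operator superalgebra whose $C_1$-cofinite grading-restricted generalized modules are closed under contragredients. Then these modules form a vertex algebraic braided tensor supercategory, with unit $V$ and braiding $\cR$. Moreover:
\begin{enumerate}
\item[(a)] Let $\cY$ be the universal even intertwining operator of type $\binom{W_1\boxtimes W_2}{W_1\,W_2}$, and put $w_1\boxtimes w_2=\cY(w_1,1)w_2$. The homogeneous components of the $w_1\boxtimes w_2$ span $W_1\boxtimes W_2$.
\item[(b)] The natural automorphism $\theta=e^{2\pi iL_0}$ satisfies $\theta_{U\boxtimes W}=\cM_{U,W}\circ(\theta_U\boxtimes\theta_W)$, where $\cM_{U,W}=\cR_{W,U}\circ\cR_{U,W}$.
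\item[(c)] There is an isomorphism $\Hom(U,W')\to\Hom(U\boxtimes W,V')$, natural in $U$ and $W$.
\end{enumerate}
\end{theorem}

The existence statement is \cite[Thm.~2.25]{CMOY}, with the sign conventions of \cite[Sec.~3.3]{CKM}. Part (a) is \cite[Part III, Prop.~4.23]{HLZ}. Parts (b) and (c) are the $L_0$-conjugation formula and the symmetries of intertwining operators \cite[Part II]{HLZ}, \cite{Xu}; see also \cite[Thm.~2.12]{ALSW}.

For $V=\one$ and homogeneous $a\in\frg$ and $w_1\in W_1$, the Jacobi identity for $\cY$ gives
\begin{align}
a_r(w_1\boxtimes w_2)&=\sum_{j\geq0}\binom rj(a_jw_1)\boxtimes w_2+(-1)^{|a||w_1|}w_1\boxtimes a_rw_2,\label{eq:comm}\\
(a_rw_1)\boxtimes w_2&=\sum_{j\geq0}(-1)^j\binom rj\Big(a_{r-j}(w_1\boxtimes w_2)-(-1)^{r+|a||w_1|}w_1\boxtimes a_jw_2\Big).\label{eq:iter}
\end{align}

\begin{prop}\label{prop:tensor}
$KL$ is the category of $C_1$-cofinite grading-restricted generalized modules, so Theorem \ref{thm:general} applies to it. The subcategory $\cO$ is closed under $\boxtimes$ and contragredients, and $E_0$-eigenvalues add under $\boxtimes$.
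\end{prop}
\begin{proof}
For $v$ of positive weight, $v_{-1}$ is a sum of normally ordered monomials that raise conformal weight, and each of these begins with a negative mode. Conversely every negative mode is some $v_{-1}$. Thus $W/C_1(W)=C(W)$. This space is finite-dimensional for simple $W$, hence for all $W$ in $KL$ because $C$ is right exact.

If $W$ is grading-restricted and $\dim C(W)<\infty$, then $W$ is generated by a finite sum of conformal weight spaces, which we may take to be $\hg_+$-stable. Filtering this sum by weight, and then by $\frg$-composition series, gives a finite filtration of $W$ by quotients of modules $\hV_{n,e}$ and $\hA_{n,0}$. These have length at most $2$, so $W$ is in $KL$.

Finally, \eqref{eq:comm} with $r=0$ shows that if $w_1,w_2$ are eigenvectors for $N_0$ and $E_0$, then so are the components of $w_1\boxtimes w_2$, with eigenvalues added. Now apply (a). Closure of $\cO$ under contragredients is clear.
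\end{proof}

From now on we suppress unit and associativity isomorphisms. Let $\ev_W:W'\boxtimes W\to\one$ correspond to $\id_{W'}$ in (c), so that the isomorphism in (c) is $g\mapsto\ev_W\circ(g\boxtimes\id)$. Applying (c) twice gives natural isomorphisms
\begin{equation}\label{eq:inthom}
\Hom(U\boxtimes W,Z)\cong\Hom(U\boxtimes W\boxtimes Z',\one)\cong\Hom(U,(W\boxtimes Z')').
\end{equation}
Hence $\boxtimes$ is right exact. If $W\neq0$, then $\ev_W$ is surjective because $\one$ is simple, so $\id\boxtimes\ev_W:U\boxtimes W'\boxtimes W\to U$ is surjective. In particular,
\begin{equation}\label{eq:nonzero}
U\boxtimes W\neq0\quad\text{whenever }U\neq0\text{ and }W\neq0.
\end{equation}

\subsection{Projective objects}

Define $\hP_{n-\ell+\eps(\ell),\ell}=\sigma^\ell(\hP_n)$ for $n\in\CC$ and $\ell\in\ZZ$. This agrees with \cite{CMY1}: the conjugation automorphism inserted there for $\ell>0$ only exchanges $\hP_n$ and $\hP_{-n}$. By \eqref{eq:flow}, the composition factors of $\hP_{n,\ell}$ are $\hA_{n+1,\ell},\hA_{n,\ell},\hA_{n,\ell},\hA_{n-1,\ell}$.

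\begin{prop}\label{prop:proj}
In $\cO$, typical modules are projective and $\hP_{n,\ell}$ is a projective cover of $\hA_{n,\ell}$.
\end{prop}
\begin{proof}
The equivalences of Proposition \ref{prop:equiv} match weight modules with objects of $\cO$. Among weight modules, $V_{n,e}$ for $e\neq0$ is projective by Lemma \ref{lem:finite}, and $P_n$ is a projective cover of $A_n$. This settles typical modules and the case $\ell=0$. By \eqref{eq:flow}, $\sigma$ permutes the simple objects of $KL$, and $KL$ is closed under extensions of smooth modules. So $\sigma$ restricts to an autoequivalence of $\cO$, which gives the case $\ell\neq0$.
\end{proof}

\section{Rigidity of typical modules}

In this section we bound tensor products from above, and then use the twist to show that the bound for $X\boxtimes X'$ is attained and that $X$ is rigid.

\subsection{An upper bound for tensor products}

\begin{prop}\label{prop:nahm}
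Let $M_1,M_2$ be simple finite-dimensional $\frg$-modules on which $E$ acts by $e_1,e_2$, and let $W=\hM_1\boxtimes\hM_2$.
\begin{enumerate}
\item There is an even surjection of $\frg$-modules $M_1\otimes M_2\to C(W)$.
\item If $e_1+e_2=0$ or $e_1+e_2\notin\ZZ$, then $W$ is evenly isomorphic to $\widehat R$ for a quotient $R$ of $M_1\otimes M_2$.
\end{enumerate}
\end{prop}
\begin{proof}
As $C(W)$ is graded and finite-dimensional, each $w_1\boxtimes w_2$ has a well-defined image $\beta(w_1\otimes w_2)\in C(W)$. By \eqref{eq:comm} with $r=0$, the map $\beta:\hM_1\otimes\hM_2\to C(W)$ is a $\frg$-homomorphism. Its image is stable under $L_0=\Omega$, hence graded, hence all of $C(W)$ by Theorem \ref{thm:general}(a).

Let $r<0$. By \eqref{eq:iter}, $\beta(a_rw_1\otimes w_2)\in\beta(w_1\otimes\hM_2)$, so $\beta$ remains surjective on $M_1\otimes\hM_2$. By \eqref{eq:comm}, $\beta(m\otimes a_rw_2)=\pm\beta(a_0m\otimes w_2)$ for homogeneous $m\in M_1$, so $\beta$ remains surjective on $M_1\otimes M_2$. This proves (1). In (2), Proposition \ref{prop:equiv} gives $W=\widehat R$ for some $R$, and then $R=C(W)$.
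\end{proof}

Together with Lemma \ref{lem:finite}, this shows that for $e,e'\neq0$ with $e+e'\notin\ZZ$,
\begin{equation}\label{eq:bound}
\hV_{n,e}\boxtimes\hV_{n',e'}\quad\text{is a quotient of}\quad\hV_{n+n'+\frac12,e+e'}\oplus\hV_{n+n'-\frac12,e+e'}.
\end{equation}

\subsection{Rigidity from the twist}

For a morphism $\iota:\one\to W\boxtimes W'$, define its \emph{rigidity composition}
\[
z_\iota=(\id_W\boxtimes\ev_W)\circ(\iota\boxtimes\id_W):W\to W.
\]

\begin{lemma}\label{lem:zigzag}
If $z_\iota=\id_W$, then $W$ is rigid with dual $W'$.
\end{lemma}
\begin{proof}
The other composition $z'=(\ev_W\boxtimes\id_{W'})\circ(\id_{W'}\boxtimes\iota)$ satisfies
\[
\ev_W\circ(z'\boxtimes\id)=(\ev_W\boxtimes\ev_W)\circ(\id\boxtimes\iota\boxtimes\id)=\ev_W\circ(\id\boxtimes z_\iota)=\ev_W,
\]
so $z'=\id$ by Theorem \ref{thm:general}(c). In a braided category a left dual is also a right dual.
\end{proof}

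The next lemma is the key step.

\begin{lemma}\label{lem:twist}
Let $X$ be a non-zero module on which $\theta$ acts by a scalar $\tau$. Suppose that:
\begin{enumerate}
\item $\theta_{X\boxtimes X'}=\id+\iota\circ p$ for some morphisms $\iota:\one\to X\boxtimes X'$ and $p:X\boxtimes X'\to\one$;
\item $\tau^4$ is not an eigenvalue of $\theta_{X\boxtimes X}$.
\end{enumerate}
Then $z_\iota\neq0$.
\end{lemma}
\begin{proof}
On $X\boxtimes X'\boxtimes X$, consider the surjection $f=\id_X\boxtimes\ev_X$ and the isomorphism $b=\cR_{X,X'}\boxtimes\id_X$. The hexagon axioms give
\[
\cM_{X,X'\boxtimes X}=(\cM_{X,X'}\boxtimes\id)\circ b^{-1}\circ(\id\boxtimes\cM_{X,X})\circ b,
\]
and naturality gives $f\circ\cM_{X,X'\boxtimes X}=\cM_{X,\one}\circ f=f$. Since $\theta$ acts by $\tau$ on $X'$ as well, Theorem \ref{thm:general}(b) turns this into
\[
\tau^4f=f\circ(\theta_{X\boxtimes X'}\boxtimes\id)\circ b^{-1}\circ(\id\boxtimes\theta_{X\boxtimes X})\circ b.
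\]
By (1), $f\circ(\theta_{X\boxtimes X'}\boxtimes\id)=f+z_\iota\circ(p\boxtimes\id)$. So if $z_\iota=0$, then
\[
f\circ b^{-1}\circ\big(\id\boxtimes(\theta_{X\boxtimes X}-\tau^4)\big)\circ b=0.
\]
By (2), $\theta_{X\boxtimes X}-\tau^4$ is invertible. Hence $f=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:typical}
Every typical module $X$ is rigid, and $X\boxtimes X'\cong\hP_0$.
\end{theorem}
\begin{proof}
Let $X=\hM$ with $M=V_{n,e}$, in either parity, so that $\tau=\exp(2\pi i\Delta_{n,e})$. We check the two conditions of Lemma \ref{lem:twist}.

(1) By Proposition \ref{prop:nahm}(2), $X\boxtimes X'=\widehat R$ for a quotient $R$ of $M\otimes M^*\cong P_0$. Let $s\in R$ be the image of $\psi^+\psi^-u\in P_0$. It is $\frg$-invariant, and it is even because the zero weight space of $M\otimes M^*$ is even. So there is a morphism $\iota:\one\to X\boxtimes X'$ sending the vacuum to $s$. On $R$ we have $\Omega^2=0$, so $\theta-\id=-2\pi i\,\psi^+\psi^-$ maps $R$ onto $\CC s$. As $R$ generates $\widehat R$, the morphisms $\theta_{X\boxtimes X'}-\id$ and $\iota$ have the same image. Since $\iota$ is either zero or injective, $\theta_{X\boxtimes X'}-\id=\iota\circ p$ for some $p$.

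(2) A non-zero generalized eigenspace $W$ of $\theta_{X\boxtimes X}$ is a direct summand with $C(W)\neq0$. So every eigenvalue of $\theta_{X\boxtimes X}$ occurs on $C(X\boxtimes X)$. By Proposition \ref{prop:nahm}(1), this is a quotient of $V_{2n+\frac12,2e}\oplus V_{2n-\frac12,2e}$, where $\Omega$ has eigenvalues
\[
\Delta_{2n\pm\frac12,2e}=4\Delta_{n,e}\pm e.
\]
Thus the only possible eigenvalues are $\tau^4\exp(\pm2\pi ie)$. They differ from $\tau^4$ because $e\notin\ZZ$.

We conclude that $z_\iota\neq0$. Since $X$ is simple, $z_\iota$ is a scalar, so $X$ is rigid by Lemma \ref{lem:zigzag} after rescaling $\iota$. Also $\iota\neq0$, that is, $s\neq0$. Every non-zero submodule of $P_0$ contains $\psi^+\psi^-u$, so $R=P_0$.
\end{proof}

\section{Fusion rules}

In this section we deduce all the fusion rules from Theorem \ref{thm:typical}. Tensoring with a rigid object is exact. So by \eqref{eq:nonzero}, for typical $Y$ and any $Z$ in $KL$,
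\begin{equation}\label{eq:length}
\mathrm{length}(Z\boxtimes Y)\geq\mathrm{length}(Z).
\end{equation}

\subsection{Simple modules}

\begin{proof}[Proof of Theorem \ref{thm:fusion}]
Put $X=\hV_{n,e}$ and $Y=\hV_{n',e'}$.

\emph{Part (2).} The module $\hA_{n,\ell}\boxtimes Y$ is non-zero by \eqref{eq:nonzero}. For $\ell=0$, Proposition \ref{prop:nahm}(2) makes it a quotient of the simple module $\hV_{n+n',e'}$, and we are done. For $\ell\neq0$, write $\eps=\eps(\ell)$. By \eqref{eq:verma}, $\hA_{n,\ell}$ is a quotient of $\hV_{n,\ell}$ and a submodule of $\hV_{n-2\eps,\ell}$. By exactness and \eqref{eq:bound}, $\hA_{n,\ell}\boxtimes Y$ is therefore a subquotient of both
\[
\hV_{n+n'+\eps,e'+\ell}\oplus\hV_{n+n'-\eps,e'+\ell}\qquad\text{and}\qquad\hV_{n+n'-\eps,e'+\ell}\oplus\hV_{n+n'-3\eps,e'+\ell}.
\]
It must be their one common simple summand, $\hV_{n+n'-\eps,e'+\ell}$.

\emph{Part (1).} Let $Z=\hA_{n,\ell}\boxtimes\hA_{n',\ell'}$. By two applications of part (2),
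\[
Z\boxtimes\hV_{0,e}\cong\hV_{n+n'-\eps(\ell)-\eps(\ell'),e+\ell+\ell'}.
\]
So $Z$ is simple by \eqref{eq:length}. As $E_0$-eigenvalues add, $Z\cong\hA_{m,\ell+\ell'}$ for some $m$. Part (2) now gives $m-\eps(\ell+\ell')=n+n'-\eps(\ell)-\eps(\ell')$, as required.

In particular $\hA_{n,\ell}$ is invertible, with inverse $\hA_{-n,-\ell}$ in a suitable parity. Tensoring with it is an autoequivalence of $\cO$, and so preserves projective covers. By Proposition \ref{prop:proj},
\begin{equation}\label{eq:AP}
\hA_{n,\ell}\boxtimes\hP_0\cong\hP_{n,\ell}.
\end{equation}

\emph{Part (3).} Suppose $e+e'\notin\ZZ$. If the surjection in \eqref{eq:bound} were not an isomorphism, then $X\boxtimes Y$ would be a single typical module. By \eqref{eq:bound} again, $X'\boxtimes(X\boxtimes Y)$ would have length at most $2$. But this module is $\hP_0\boxtimes Y$, which has length at least $4$ by \eqref{eq:length}.

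Suppose $e+e'=\ell\in\ZZ$, and let $J=\hA_{n+n'+\eps(\ell),\ell}$. Since $Y'\cong\hV_{-n',-e'}$, part (2) gives $X\cong J\boxtimes Y'$. By Theorem \ref{thm:typical} and \eqref{eq:AP},
\[
X\boxtimes Y\cong J\boxtimes\hP_0\cong\hP_{n+n'+\eps(\ell),\ell}.\qedhere
\]
\end{proof}

\subsection{Projective modules}

\begin{cor}
Let $n,n'\in\CC$, $\ell,\ell'\in\ZZ$ and $e\notin\ZZ$. With $m=n+n'-\eps(\ell,\ell')$ and $m'=n+n'-\eps(\ell')$,
\begin{align*}
\hA_{n,\ell}\boxtimes\hP_{n',\ell'}&\cong\hP_{m,\ell+\ell'},\\
\hV_{n,e}\boxtimes\hP_{n',\ell'}&\cong\hV_{m'+1,e+\ell'}\oplus2\cdot\hV_{m',e+\ell'}\oplus\hV_{m'-1,e+\ell'},\\
\hP_{n,\ell}\boxtimes\hP_{n',\ell'}&\cong\hP_{m+1,\ell+\ell'}\oplus2\cdot\hP_{m,\ell+\ell'}\oplus\hP_{m-1,\ell+\ell'}.
\end{align*}
\end{cor}
\begin{proof}
The first line follows from \eqref{eq:AP} and Theorem \ref{thm:fusion}(1). Let $W$ be $\hV_{n,e}$ or $\hP_{n,\ell}$. It is typical or a product of two typical modules, hence rigid. So $W\boxtimes\hP_{n',\ell'}$ has a filtration with factors $W\boxtimes\hA_{n'+j,\ell'}$, $j=1,0,0,-1$, in some order. These factors are the projective modules listed, so the filtration splits.
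\end{proof}

\section{Rigidity for \texorpdfstring{$KL_k$ and $\cO_k^{fin}$}{KL and O}}\label{sec:rigid}

It remains to pass from simple modules to all modules.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The tensor structure and the projective covers are given by Propositions \ref{prop:tensor} and \ref{prop:proj}. Typical modules are rigid by Theorem \ref{thm:typical}, and atypical modules are rigid because they are invertible. We show that an extension of rigid modules is rigid.

Let $\phi_{W,Z}:Z\boxtimes W'\to(W\boxtimes Z')'$ correspond to $\id_Z\boxtimes\ev_W$ under \eqref{eq:inthom}. It is natural in $W$. By the Yoneda lemma, it is an isomorphism exactly when
\[
\Hom(U,Z\boxtimes W')\to\Hom(U\boxtimes W,Z),\qquad g\mapsto(\id_Z\boxtimes\ev_W)\circ(g\boxtimes\id_W)
\]
is bijective for all $U$. If $W$ is rigid, then Theorem \ref{thm:general}(c) identifies its dual and evaluation with $(W',\ev_W)$, and this map is the usual adjunction bijection. Conversely, surjectivity for $U=\one$ and $Z=W$ gives $\iota$ with $z_\iota=\id_W$. So by Lemma \ref{lem:zigzag}, $W$ is rigid if and only if $\phi_{W,Z}$ is an isomorphism for all $Z$.

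An exact sequence $0\to W_1\to W\to W_2\to0$ gives a commutative diagram
\[
\begin{CD}
 @. Z\boxtimes W_2' @>>> Z\boxtimes W' @>>> Z\boxtimes W_1' @>>> 0\\
@. @VV{\phi_{W_2,Z}}V @VV{\phi_{W,Z}}V @VV{\phi_{W_1,Z}}V @.\\
0 @>>> (W_2\boxtimes Z')' @>>> (W\boxtimes Z')' @>>> (W_1\boxtimes Z')' @.
\end{CD}
\]
whose rows are exact because $\boxtimes$ is right exact. If $W_1$ and $W_2$ are rigid, the outer vertical arrows are isomorphisms, and so is the middle one by the snake lemma. By induction on length, $KL$ is rigid. So is $\cO$, being closed under contragredients. Finally $\theta_{W'}=(\theta_W)'$, because $L_0$ acts on $W'$ by its transpose, so both categories are ribbon.
\end{proof}

\begin{thebibliography}{CMOY}

\bibitem[ALSW]{ALSW} R.~Allen, S.~Lentner, C.~Schweigert and S.~Wood, Duality structures for module categories of vertex operator algebras and the Feigin Fuchs boson, arXiv:2107.05718.

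\bibitem[BN]{BN} A.~Ballin and W.~Niu, 3d mirror symmetry and the $\beta\gamma$ VOA, arXiv:2202.01223.

\bibitem[BD]{BD} M.~Boyarchenko and V.~Drinfeld, A duality formalism in the spirit of Grothendieck and Verdier, \emph{Quantum Topol.} 4 (2013).

\bibitem[CKM]{CKM} T.~Creutzig, S.~Kanade and R.~McRae, Tensor categories for vertex operator superalgebra extensions, arXiv:1705.05017.

\bibitem[CMOY]{CMOY} T.~Creutzig, R.~McRae, F.~Orosz Hunziker and J.~Yang, $N=1$ super Virasoro tensor categories, arXiv:2412.18127.

\bibitem[CMY1]{CMY1} T.~Creutzig, R.~McRae and J.~Yang, Tensor structure on the Kazhdan-Lusztig category for affine $\gl(1|1)$, arXiv:2009.00818.

\bibitem[CMY2]{CMY2} T.~Creutzig, R.~McRae and J.~Yang, On ribbon categories for singlet vertex algebras, arXiv:2007.12735.

\bibitem[CQS]{CQS} T.~Creutzig, T.~Quella and V.~Schomerus, Branes in the $GL(1|1)$ WZNW-model, arXiv:0708.0583.

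\bibitem[CR]{CR} T.~Creutzig and D.~Ridout, Relating the archetypes of logarithmic conformal field theory, \emph{Nuclear Phys. B} 872 (2013).

\bibitem[CY]{CY} T.~Creutzig and J.~Yang, Tensor categories of affine Lie algebras beyond admissible levels, arXiv:2002.05686.

\bibitem[EP]{EP} P.~Etingof and D.~Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, arXiv:2412.17681.

\bibitem[HLZ]{HLZ} Y.-Z.~Huang, J.~Lepowsky and L.~Zhang, Logarithmic tensor category theory, Parts I--VIII, arXiv:1012.4193 and sequels.

\bibitem[HY]{HY} Y.-Z.~Huang and J.~Yang, Logarithmic intertwining operators and associative algebras, \emph{J. Pure Appl. Algebra} 216 (2012).

\bibitem[Mc]{Mc} R.~McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[Na]{Na} W.~Nahm, Quasi-rational fusion products, \emph{Internat. J. Modern Phys. B} 8 (1994).

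\bibitem[RS]{RS} L.~Rozansky and H.~Saleur, Quantum field theory for the multi-variable Alexander-Conway polynomial, \emph{Nuclear Phys. B} 376 (1992).

\bibitem[SS]{SS} V.~Schomerus and H.~Saleur, The $GL(1|1)$ WZW-model: from supergeometry to logarithmic CFT, \emph{Nuclear Phys. B} 734 (2006).

\bibitem[Va]{Va} C.~Vafa, Toward classification of conformal theories, \emph{Phys. Lett. B} 206 (1988).

\bibitem[Xu]{Xu} X.~Xu, \emph{Introduction to Vertex Operator Superalgebras and Their Modules}, Kluwer, 1998.

\end{thebibliography}

\end{document}
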